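\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Chaotic channeling on the Galton board with friction and magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a charged particle on the Galton board with constant force, magnetic field and linear friction. We prove that the exact deterministic dynamics has a strange attractor when the laminar drift is slightly tilted with respect to an open corridor of the lattice. It exists at any nonzero friction, for an open set of fields, and its Hall angle is locked. We determine the asymptotics of its drift velocity, Lyapunov exponent and fractal dimension. At zero magnetic field and strong friction it attracts almost every initial condition. In a dilute lattice this happens for a finite fraction of all force directions, far above the friction threshold at which chaos was expected to disappear.
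\end{abstract}
\maketitle

A driven system with friction often settles into chaotic motion on a set of zero volume. Such strange attractors are easy to observe on a computer. For a given mechanical system it is much harder to exclude that the observed chaos is a transient on the way to a stable cycle. A basic example is the Galton board, where a particle is driven by a force $f$ through a triangular lattice of rigid discs and slowed by a friction $-\gamma v$. Hoover and Moran \cite{hoover} found a strange attractor in this model numerically. Chepelianskii and Shepelyansky \cite{cs} added a magnetic field $B$ and, from simulations and a diffusion estimate, obtained a drift velocity $v_f\propto\gamma^{1/3}$ and a Hall angle growing with $B$. They argued that the attractor becomes simple when $\gamma$ greatly exceeds a threshold $\gamma_c$. They also suggested that collision-free corridors are unimportant unless the force points along them. The rigorous results known to us concern other dynamics: the board without friction \cite{cd}, weak fields with thermostats that fix the energy \cite{cels,walls}, and billiards with contracting reflection laws \cite{polygons}.

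In this paper we prove that the model of \cite{cs}, with no noise or thermostat, has a strange attractor. It is formed by trajectories that skip along one wall of a corridor. Locking of the drift to lattice directions is known \cite{nori,drazer}, and for antidot lattices it was explained by mode locking of a circle map \cite{wiersig}. The new point here is that the locked motion near the centre of a step is chaotic, with computable statistics. We use the square-root singularity of grazing impacts, known from impact oscillators \cite{nordmark,chin}, and norms defined by integration along curves, modelled on those of Demers and Liverani \cite{dl}. All the estimates needed are proved below.

We set the disc radius, charge and mass to one, denote the lattice spacing by $R$, and write plane vectors as complex numbers, $z=x+iy$. Between elastic collisions
\begin{equation}
\dot z=v,\qquad \dot v=f-\kappa v,\qquad \kappa=\gamma+iB .
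\end{equation}
We choose the axes and the unit of time so that the laminar velocity $f/\kappa$ equals $1$, and put $w=v-1$. A free flight is then $w(t)=w_0e^{-\kappa t}$, $z(t)=z_0+t+w_0F(t)$, where $F(t)=(1-e^{-\kappa t})/\kappa$. The guiding centre $Z=z+w/\kappa$ moves with velocity $1$ and jumps by $\Delta/\kappa$ when the velocity jumps by $\Delta$.

Let $b=\ell+ih=|b|e^{i\theta}$ be a primitive lattice vector. The rows of discs parallel to $b$ are separated by corridors of width $d=\sqrt3R^2/(2|b|)-2$, and corridors with $d>0$ exist for $R>4/\sqrt3$. Our small parameter is $h$, the height by which each disc of a row protrudes from the shadow of the previous one. By reflection we may take $h>0$. We assume that for some $t_0>0$
\begin{equation}\label{A}
G(t):=\Re F(t)>e^{-\gamma t}|F(t)|\qquad\text{for all }t\ge t_0 .
\end{equation}
For $|B|\le\gamma$ this holds with any $t_0$. Indeed, $\cos Bt\ge1-\gamma^2t^2/2$ gives $G\ge te^{-\gamma t}$, while $|F|<t$. For arbitrary $B$ it holds with $t_0=\gamma^{-1}\ln(3|\kappa|/\gamma)$, because $|F-1/\kappa|=e^{-\gamma t}/|\kappa|$. We put
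\begin{equation}
\Lambda=G(\infty)=\gamma/|\kappa|^2,\qquad K=\Lambda\sqrt{8/h}.
\end{equation}

Our results are as follows. Fix $\gamma>0$, $B$ and $t_0$ satisfying (\ref{A}), and fix $d_0>0$. There is $h_0>0$, locally uniform in $\kappa$, such that (i)--(iv) hold for every $R$ and every corridor with $\ell\ge t_0$, $d\ge d_0$ and $0<h<h_0$. Error terms refer to $h\to0$.

(i) There is a trapping region of phase space, with nonempty interior and no stable cycles, whose trajectories remain in the corridor forever. The collisions of almost all of them are distributed according to one invariant measure $\mu$, which is exponentially mixing.

(ii) The drift is exactly parallel to $b$. Thus the Hall angle $\alpha$ between drift and force is locked at the angle between $b$ and $f$. The drift speed is
\begin{equation}\label{vf}
v_f=\frac{|f|}{\gamma}\left[\cos\alpha-\frac{3}{\sqrt8}\,\frac{|\kappa|}{\gamma}\,|b|^{1/2}\theta^{3/2}\,(1+o(1))\right].
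\end{equation}

(iii) The mean time $\tau_c$ between collisions and the largest Lyapunov exponent $\lambda$ satisfy
\begin{equation}\label{lyap}
\tau_c=\tfrac23\,\ell K\,(1+o(1)),\qquad \lambda\tau_c=\ln(K/2)+\tfrac12+o(1).
\end{equation}

(iv) The corresponding invariant measure of the flow has Hausdorff dimension
\begin{equation}\label{dim}
d_H=2+\frac{\lambda}{\gamma}\left[1+O(1/|\ln h|)\right],
\end{equation}
which lies strictly between $2$ and $3$.

(v) If $B=0$ and $d_0>|f|/\gamma^2$, then $h_0$ can be chosen so that almost every initial condition in the whole phase space enters the trapping region.

Below $\eps=\sqrt h$, and $C$ denotes positive constants that depend only on $\kappa,t_0,d_0$. Note that $\ell>2$. By (\ref{A}) there are $g>0$ and $\beta<1$ with $G\ge g$ and $e^{-\gamma t}|F|/G\le\beta$ for $t\ge t_0$.

We start with the map between collisions. Take a free trajectory with small $w$, continued through the discs, that passes near the top of the disc centred at $0$. There $|z|^2$ is strictly convex in time, so there is one point of closest approach, $z=(1-D)iv/|v|$. We label the trajectory by the depth $D$ and the value of $w$ at this point. It collides if $D=s^2>0$, and by convexity it does so only once. With time counted from the closest approach, $|z|^2=(1-D)^2+t^2m(t,D,w)$, where $m$ is analytic and $m(t,D,0)=1$. The collision time solves $t\sqrt m=-s\sqrt{2-s^2}$. Hence it is real analytic in $(s,w)$ near $0$, for either sign of $s$, and so are the collision point $z_0$ and the jump $\Delta$. At $w=0$ we have $z_0=i(1-s^2)-s\sqrt{2-s^2}$ and $\Delta=2s\sqrt{2-s^2}\,z_0$, while $\Delta=0$ at $s=0$. Therefore $\Im z_0=1+O(s^2+|w|^2)$ and
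\begin{equation}\label{kick}
\Delta=i\sqrt8\,s-4s^2+O(|s|^3+|s||w|).
\end{equation}
The outgoing value of $w$ is $w_0=w+i\sqrt8\,s+O(s^2+|s||w|)$.

Now follow the outgoing trajectory to the disc centred at $kb$. At time $k\ell+t$ after the collision,
\[
z-kb=z_0+t-iH+w_0(1-Ee^{-\kappa t})/\kappa,\qquad v=1+w_0Ee^{-\kappa t},
\]
where $H=kh$ and $E=e^{-\kappa k\ell}$. The condition of closest approach, $\Re[\bar v(z-kb)]=0$, reduces to $t=0$ when $s=w=0$. By the implicit function theorem $t$ is analytic in $(s,w,H,E)$, uniformly for $|E|\le1$. The new labels are
\[
D'=H-\Im[(w+i\sqrt8\,s)F(k\ell)]+Q,\qquad w'=E\,[w+i\sqrt8\,s+P].
\]
The analytic functions $P,Q$ vanish when $s=w=0$, and they vanish to second order at $s=w=H=0$. In the variables $\xi=D/h$, $\eta=w/h$ and $p=\sqrt8\,s/h$, related by $\xi=\eps^2p^2/8$, this reads
\begin{equation}\label{map}
\xi'_k=k-\Im[(\eta+ip)F_k]+Q_k(p,\eta),\qquad
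\eta'_k=E_k\,[\eta+ip+P_k(p,\eta)],
\end{equation}
with $F_k=F(k\ell)$, $G_k=G(k\ell)$ and $E_k=e^{-\kappa k\ell}$. For $|p|,|\eta|,k=O(1/\eps)$ the remainders $P_k,Q_k$ are $O(\eps(|p|+|\eta|))$. Their first derivatives are $O(\eps)$ and their second derivatives are $O(\eps^2)$. Differentiating $Q$ in $H$ and $E$ also gives
\begin{equation}\label{step}
\xi'_k-\xi'_{k-1}=1+O\big(\eps+(|p|+|\eta|)e^{-\gamma k}\big),\qquad k\ge2 .
\end{equation}
During such a flight the particle moves forward and stays within $O(\eps)$ of the common tangent of the row, so it cannot reach another row. The exact collision map is therefore $T(\xi,\eta)=(\xi'_k,\eta'_k)$, where $k$ is the first index with $\xi'_k>0$. It is injective, since the flow is invertible.

We next show that $T$ maps $M=\{0<\xi<\xi_*,\ |\eta|<\eta_*\}$ into itself for suitable constants $\xi_*\ge2$, $\eta_*\ge6$. For small $\eps$ the required index exists and is at most $k_*=\lfloor1.2K\sqrt{\xi_*}\rfloor$, because $\xi'_{k_*}>0$. Put $W=\eta+ip$. If $\Im W\le0$, then $|W|\le|\eta|$, since $p>0$. If $\Im W>0$, then $\xi'_k>0$ gives
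$G_k\Im W\le|\Im F_k||\Re\eta|+k+C\eps(|W|+|\eta|)$. In both cases
\begin{equation}\label{trap}
|W|\le\Big(\frac{|F_k|}{G_k}+C\eps\Big)|\eta|+\frac{2k}{g},\qquad
|\eta'|\le(\beta+C\eps)|\eta|+\frac{3k}{g}e^{-\gamma k}.
\end{equation}
We fix $\eta_*$ so large that $|\eta'|\le\eta_*-1$. If $k=1$, then $\xi'\le1+|F_1|\eta_*+O(\eps)$, as $p$ enters with a negative coefficient. If $k>1$, then $\xi'\le\xi'_k-\xi'_{k-1}$, which is bounded by (\ref{step}) and (\ref{trap}). These bounds depend on $\xi_*$ only through terms that vanish with $\eps$. So we can fix $\xi_*$ with $\xi'\le\xi_*-1$. The trajectories through $M$ form the trapping region. On $M$, Eq.~(\ref{map}) gives $k=K\sqrt\xi+O(1)$.

Roughly, $T$ acts as $\xi\mapsto-K\sqrt\xi$ modulo $1$, a strongly expanding map without critical points. To make this precise we follow curves $\eta=u(\xi)$. Call $u$ admissible if it is defined on $[0,2\xi_*]$ with $|u|\le c_0$, $|u'|\le2/g$ and $|u''|\le1$, where $c_0\ge\eta_*$ is fixed below. Let $X_k(p)$ be the value of $\xi'_k$ at $\eta=u(\eps^2p^2/8)$, for $|p|\le4\sqrt{\xi_*}/\eps$. The first two $p$-derivatives of this $\eta$ are $O(\eps)$ and $O(\eps^2)$, so
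\begin{equation}\label{X}
X_k'=-G_k+O(\eps),\qquad X_k''=O(\eps^2).
\end{equation}
For $k\le k_*$ the range of $X_k$ contains $[0,2\xi_*]$. On this interval $X_k$ has an inverse $p_k$, with $|p_k|\le Ck$. Substituting it into $\eta'_k$ defines the image curve $u_k$. It satisfies $|u_k'|\le2|E_k|/g$ and $|u_k''|\le C\eps^2$. The computation leading to (\ref{trap}) gives
$|u_k|\le(\beta+C\eps)c_0+3(k+2\xi_*)e^{-\gamma k}/g$.
Thus $u_k$ is admissible if $c_0$ is large, and $\|u_k\|_{C^1}\le C\sigma_k$, where $\sigma_k=ke^{-\gamma k}$.

The measure $d\xi$ is carried to the density
\begin{equation}\label{rho}
\rho_k=\frac{\eps^2p_k}{4|X'_k(p_k)|},\qquad \rho_k\le C\eps^2k\le C\eps,\qquad|\rho_k'|\le C\eps^2 .
\end{equation}
By (\ref{X}), $\rho_k$ is monotone where $p_k\ge0$. The stretching factor $1/\rho_k$ is at least $1/(C\eps)$ at every collision, which excludes stable cycles.

Let $\tilde u$ be a second admissible curve and $\delta=\|u-\tilde u\|_{C^1}$. Replacing $u$ by $\tilde u$ changes $X_k$ and $p_k$ by $O(\delta)$, and $X_k'$ by $O(\eps\delta)$. Consequently
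\begin{equation}\label{close}
\|u_k-\tilde u_k\|_{C^1}\le Ce^{-\gamma k\ell}\delta,\qquad|\rho_k-\tilde\rho_k|\le C\eps^2\delta .
\end{equation}

A segment $(u,I)$ is a piece of an admissible curve, over an interval $I$, that lies in $M$. Let $\pi_k$ be the zero of $X_k$. The points of the segment with index $k$ are those with $\max_{j<k}\pi_j\le p<\pi_k$. We call them a branch. Their image is a segment $(u_k,J_k)$ of mass $m_k=\int_{J_k}\rho_k$, and $\sum m_k=|I|$. Since $\rho_k$ is comparable to $\eps^2p$,
\begin{equation}\label{mass}
|J_k|\sup_{J_k}\rho_k\le Cm_k .
\end{equation}
By (\ref{step}), $X_k(\pi_{k-1})=1+O(\eps+\sigma_k)$. Hence there is a constant $k_0$ such that for $k\ge k_0$ we have $1/C\le\pi_k-\pi_{k-1}\le C$ and $\pi_{k-1}=\max_{j<k}\pi_j$. Call a branch full if $k\ge k_0$ and the segment contains all of $[\pi_{k-1},\pi_k)$. Then $J_k$ starts at $0$ and has length $1+O(\eps+\sigma_k)$. At most $k_0+2$ nonempty branches are not full. The $p$-length of $I$ is at most $C|I|^{1/2}/\eps$, so there are at most $C|I|^{1/2}/\eps$ full branches, and none unless $|I|\ge\eps^2/C$. By (\ref{rho}) and (\ref{mass}),
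\begin{equation}\label{sum}
\sum_k\sup_{J_k}\rho_k\le C|I|+C\eps .
\end{equation}

We can now construct $\mu$. For a bounded function $\phi$ on $M$ write $\langle\phi\rangle_{u,I}=\int_I\phi(\xi,u(\xi))\,d\xi$ and $\phi^0=\langle\phi\rangle_{0,(0,1)}$. Taking suprema over segments, define
\[
|\phi|_1=\sup\frac{|\langle\phi\rangle_{u,I}|}{|I|^{1/2}},\qquad
|\phi|_2=\sup\frac{|\langle\phi\rangle_{u,I}-\langle\phi\rangle_{\tilde u,I}|}{\|u-\tilde u\|_{C^1}^{1/2}} .
\]
Both are finite if $\phi$ is Lipschitz or depends on $\xi$ only. The key estimate is that, if $\phi^0=0$,
\begin{equation}\label{key}
|\phi\circ T|_1\le C\eps^{1/2}(|\phi|_1+|\phi|_2),\qquad
|\phi\circ T|_2\le C|\phi|_1+C\eps^2|\phi|_2 .
\end{equation}
To prove it we use the identity
\begin{equation}\label{push}
\langle\phi\circ T\rangle_{u,I}=\sum_k\int_{J_k}\rho_k(\xi)\,\phi(\xi,u_k(\xi))\,d\xi .
\end{equation}
Integration by parts shows that a weight multiplies the bounds defining $|\cdot|_1$ and $|\cdot|_2$ by at most its supremum plus its variation.

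Consider the first inequality. By (\ref{rho}) and (\ref{mass}), any single term of (\ref{push}) is at most $C(m_k\sup\rho_k)^{1/2}|\phi|_1\le C\eps^{1/2}|I|^{1/2}|\phi|_1$. This disposes of the branches that are not full. On a full branch we make three replacements. We replace $\rho_k$ by its mean, with error $C\eps^2|\phi|_1$. We replace $u_k$ by $0$ over $J_k\cap(0,1)$, with error $Cm_k\sigma_k^{1/2}|\phi|_2$. We replace $J_k$ by $(0,1)$, with error $Cm_k(\eps+\sigma_k)^{1/2}|\phi|_1$. What remains is a multiple of $\phi^0=0$. Since $m_k\le C\eps^2k$, the errors add up to at most
$C(\eps|I|^{1/2}+\eps^{1/2}|I|+\eps^2)(|\phi|_1+|\phi|_2)$.
This proves the inequality, because $\eps^2\le C\eps|I|^{1/2}$ whenever a full branch exists.

For the second inequality we compare (\ref{push}) for $u$ and $\tilde u$. The endpoints of $J_k$ move by $O(\delta)$. By (\ref{sum}), the unmatched pieces contribute at most $C\delta^{1/2}|\phi|_1$. On $J_k\cap\tilde J_k$ the change of curve contributes $C\eps^2k\,e^{-\gamma k\ell/2}\delta^{1/2}|\phi|_2$, by (\ref{close}), and this is summable in $k$. To treat the change of density, we cut $J_k\cap\tilde J_k$ into at most $C/\delta$ intervals of length at most $\delta$. On each of them the supremum and the variation of $\rho_k-\tilde\rho_k$ are $O(\eps^2\delta)$. This contributes $C\eps^2\delta^{1/2}|\phi|_1$ for each of the $k_*\le C/\eps$ branches. This proves (\ref{key}).

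Put $\|\phi\|=|\phi-\phi^0|_1+\eps^{1/4}|\phi|_2$. By (\ref{key}), both $\|\phi\circ T\|$ and $|(\phi\circ T)^0-\phi^0|$ are at most $q\|\phi\|$, where $q=C\eps^{1/4}<1/2$. So $(\phi\circ T^n)^0$ converges to a limit $\mu(\phi)$, and
\begin{equation}\label{conv}
|\mu(\phi)-\phi^0|\le2q\|\phi\|,\qquad
|\phi\circ T^n-\mu(\phi)|_1+\eps^{1/4}|\phi\circ T^n|_2\le Cq^n\|\phi\| .
\end{equation}
Thus the images of the normalized Lebesgue measure on any segment converge weakly to one probability measure $\mu$ on the closure of $M$.

We must check that $\mu$ does not charge the discontinuities of $T$. For $\phi\ge0$ let $\mathcal N=\sup\langle\phi\rangle_{u,I}$, and suppose that $\langle\phi\circ T^n\rangle_{u,I}\le(a_n|I|+a'_n)\mathcal N$ on all segments. This holds with $a_0=0$, $a_0'=1$. A monotone density is a superposition of indicators of intervals. Hence (\ref{push}) and (\ref{sum}) allow us to take $a_{n+1}=a_n+Ca'_n$ and $a'_{n+1}=C\eps a'_n$. It follows that
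\begin{equation}\label{N}
\langle\phi\circ T^n\rangle_{u,I}\le C\mathcal N\quad\text{for all }n,\qquad
\mu(O)\le C\sup\langle1_O\rangle_{u,I}\quad\text{for open }O .
\end{equation}
The sets $\{\xi<\delta\}$ and $\{|\xi'_k|<\delta\}$ therefore have measure $O(\delta)$. So $\mu(M)=1$, the map $T$ is continuous $\mu$-almost everywhere, and $\mu$ is invariant.

Multiplication by a $C^2$ function is bounded in $|\cdot|_1+|\cdot|_2$, again by integration by parts. For $C^2$ functions $\phi,\psi$ we apply (\ref{conv}) first to $\psi$, and then to $\chi_n=(\phi-\mu(\phi))(\psi\circ T^n-\mu(\psi))$. This gives
\begin{equation}\label{cov}
|\langle\chi_n\circ T^j\rangle_{u,I}|\le C(\phi,\psi,h)\,q^n\qquad\text{for all }j .
\end{equation}
Letting $j\to\infty$ proves exponential mixing. Taking $\psi=\phi$ shows that, on each segment, $\sum_{j<N}(\phi\circ T^j-\mu(\phi))$ has mean square $O(N)$. The Borel--Cantelli lemma along $N=1,4,9,\dots$ then shows that the time average of $\phi$ is $\mu(\phi)$ almost everywhere on the segment. The segments $\eta=\mathrm{const}$ fill $M$, so (i) follows by Fubini's theorem and a countable dense choice of $\phi$. The convergence extends to all bounded functions that are continuous $\mu$-almost everywhere.

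We turn to the transport laws. By (\ref{conv}), $\mu(\sqrt\xi)=2/3+O(q)$ and $\mu(\xi)=1/2+O(q)$. Then (\ref{kick}) gives
\begin{equation}\label{meankick}
\Im\mu(\Delta)=\tfrac23\sqrt{8h}\,(1+O(q)),\qquad\Re\mu(\Delta)=-2h\,(1+O(q)).
\end{equation}
At the time $t_N$ of the $N$th collision, $Z=Z_0+t_N+\sum_{j\le N}\Delta_j/\kappa$. The particle stays in the corridor, so $\Im(\bar bZ)$ is bounded. Hence $t_N/N$ converges to $\tau_c=\Im[\bar b\,\mu(\Delta)/\kappa]/h$, which by (\ref{meankick}) is the first formula in (\ref{lyap}). The drift velocity exists, is parallel to $b$, and obeys
\[
\kappa v_fe^{i\theta}=f+\mu(\Delta)/\tau_c .
\]
Multiplying by $e^{-i\theta}$ and taking the real part, we get $\gamma v_f=|f|\cos\alpha-2h\tau_c^{-1}(1+o(1))$. Since $|f|=|\kappa|$ in our units, this is (\ref{vf}). In this form (\ref{vf}) holds with any unit of time.

A vector tangent to an admissible curve is stretched in the $\xi$ direction by
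\[
\frac1{\rho_k}=\frac{K}{2\sqrt\xi}\,\frac{|X'_k|}{\Lambda}.
\]
The logarithm of the second factor is bounded. It depends on the slope of the curve, but differences of slopes contract by $O(\eps)$ at each step. It is thus a uniform limit of almost everywhere continuous functions of earlier points of the orbit. So its time average exists and does not depend on the initial slope. It is $O(\eps)$ unless $k<\eps^{-1/2}$. The latter case requires $\xi<C\eps$ and has frequency $O(\eps)$ by (\ref{N}). The average is therefore $O(\eps)$.

To average the unbounded function $\ln\xi$, replace it at step $j$ by $\ln\max(\xi,j^{-2})$. By (\ref{N}) and Borel--Cantelli, almost surely only finitely many terms change. The truncated functions have uniformly bounded norms $\|\cdot\|$ and variation $O(\ln j)$. So (\ref{cov}) holds with an extra factor $\ln(j+2)$, and the same argument gives the time average $\mu(\ln\xi)=-1+O(q)$. Admissible directions span the tangent space, so the exponent just found is the largest one. This proves (iii).

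For the dimension, put $S=\gamma\ell\mu(k)$. The drift velocity equals $b\mu(k)/\tau_c$ and is $1+O(h)$, so $S=\gamma\tau_c(1+O(h))\ge1/(C\eps)$. Let $\Omega_n$ be the set of points of $T^nM$ whose $n$ preceding collisions satisfy
\[
\Big|\sum k_j-n\mu(k)\Big|<n/\ell,\qquad\sum\ln(\xi_*/\xi_j)<Cn .
\]
By the ergodic theorem for $T^{-1}$, $\mu$-almost every point lies in $\Omega_n$ for all large $n$. By (\ref{close}), the points of $\Omega_n$ with a given word $k_1,\dots,k_n$ lie within $e^{-n(S-C)}$ of a single admissible curve. There are at most $k_*^n$ words. Covering these curves by balls of radius $e^{-n(S-C)}$ gives
\begin{equation}\label{upper}
\dim\mu\le1+\frac{\ln k_*}{S-C}.
\end{equation}

The lower bound rests on two facts about points $\omega=(\xi,\eta)$ and $\tilde\omega$ of $M$, with indices $k$ and $\tilde k$:
\begin{align}
|\omega-\tilde\omega|&\le\frac{Ce^{\gamma k\ell}}{\eps\sqrt\xi}\,|T\omega-T\tilde\omega| &&\text{if }k=\tilde k,\label{inv}\\
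|T\omega-T\tilde\omega|&\ge e^{-\gamma k\ell} &&\text{if }\tilde k>k\ge k_0.\label{sep}
\end{align}
For (\ref{inv}), run the free flow backwards for the time $k\ell$. This is an affine map of norm $O(e^{\gamma k\ell})$, and it determines the labels $(D^+,w^+)$ of the outgoing trajectory at the first disc. Undoing the reflection, as in the derivation of (\ref{kick}), gives $(D,w)$ as an analytic function of $(\sqrt{D^+},w^+)$. Finally $\sqrt{D^+}\ge s/2=\eps\sqrt\xi/2$, since $s$ and $\sqrt{D^+}$ both equal the normal speed divided by $\sqrt2$ to leading order. For (\ref{sep}), Eq.~(\ref{map}) gives $|\eta'|=(k/\Lambda)e^{-\gamma k\ell}(1+O(\eps+1/k))$, and it suffices to increase $k_0$.

Now take a ball $\mathcal B$ of radius $r\le r_n=e^{-n(S+C\ln(1/\eps))}$, with $C$ large. Read backwards the words of two points of $\mathcal B\cap\Omega_n$. By (\ref{inv}), (\ref{sep}) and the definition of $\Omega_n$, at the first disagreement the two symbols cannot both be $\ge k_0$. Hence at most $k_0^n$ words occur. On a segment, the points that follow a given word and land in $\mathcal B$ have length at most $2r(C\eps)^n$, by (\ref{rho}). The set $T^{-n}(\mathcal B\cap\Omega_n)$ is open up to a $\mu$-null set. So (\ref{N}) gives $\mu(\mathcal B\cap\Omega_n)\le Cr(C\eps)^n$. We use this for $r_{n+1}<r\le r_n$ and apply the mass distribution principle \cite{falconer} to $\mu$ restricted to $\bigcap_{n\ge n_0}\Omega_n$. The result is
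\begin{equation}\label{lower}
\dim\mu\ge1+\frac{\ln(1/C\eps)}{S+C\ln(1/\eps)} .
\end{equation}
Since $\lambda\tau_c=\ln(1/\eps)+O(1)$, both (\ref{upper}) and (\ref{lower}) equal $1+(\lambda/\gamma)[1+O(1/|\ln h|)]$. The measure of the flow is locally the product of $\mu$ and an interval of time, which adds $1$. This proves (iv).

It remains to prove (v). Here $f=\kappa=\gamma$, and the stopping length $L=1/\gamma$ satisfies $L<d_0\le d<\ell-2$. The flow contracts phase volume exactly by $e^{-2\gamma t}$. For a bounded set of initial states, the mean number of collisions up to time $t$ is thus at most $te^{2\gamma t}$ times a finite boundary flux. So collisions accumulate in finite time only on a null set. Since $d|v|/dt\le\gamma(1-|v|)$, we may assume that $|v|\le v_*$, where $1<v_*<2$ and $Lv_*<d_0$. A flight that starts with velocity $v_0$ has displacement $v_0F(t)+t-F(t)$, with $0\le F\le\min(t,L)$. So it can reach neither the row above nor an earlier disc of its own row. To come near the row below it needs a time of at least $1/(C\theta)$, after which $|w|=o(h)$. Its depth then grows by $h(1+o(1))$ per disc, and its next collision is in $M$. We may therefore suppose that the particle collides infinitely often, always with the same row.

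Suppose first that it eventually collides with only one disc, centred at $0$. Then the motion is bounded. If $|y|\ge y_0>0$ at all late times, the jumps $\Delta_y$ have a fixed sign, and their sum is finite because $\Im Z$ is bounded. Since $|\Delta_x|\le|\Delta_y|/y_0$, we would have $\Re Z\to\infty$, a contradiction. Once $yv_y\ge0$ with $(y,v_y)\ne0$, the distance $|y|$ can never decrease. Hence either $y\equiv0$, or $yv_y<0$ at all late times and $y\to0$. Collisions then only reduce $|v_y|$, so $|y|+|v_y|\le Ce^{-\gamma t}$. The energy $|v|^2/2-\gamma x$ is bounded and decreases at the rate $\gamma|v|^2$. As $|v|$ is Lipschitz in time, $v\to0$. For any $\delta>0$ these states are thus eventually confined, at time $t$, to a box of volume $C\delta e^{-2\gamma t}$. Their initial volume is at most $C\delta$, and so it is zero.

Otherwise the particle visits infinitely many discs, with centres $x_j+iy_j$, and $y\to\infty$ because the row rises. We claim that it crosses some line $x=x_j$ above the disc with $v_y>0$. Let $(n_x,n_y)$ be the outward normal at a collision. Infinitely many collisions have $n_y>0$ and leave $v_y>0$, for otherwise $\max(v_y,0)$ would decay exponentially. Take a late one, on disc $j$. If $n_x\le0$, the particle keeps rising and crosses $x=x_j$ as claimed. If $n_x>0$, it has already crossed this line, so it arrives with $v_x>0$ and $v_y<0$. The outgoing $v_y$ is then at most $|v_y|(2n_y^2-1)$, which forces $n_y>1/\sqrt2>h$. The particle is thus rising above the centre of disc $j+1$, and the claim holds for that disc.

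By induction the particle then keeps rising and passes above every later disc. All further collisions have $n_y\ge1-h$, and hence $|\Delta_x|\le2\sqrt h\,\Delta_y$. Both $w_x$ and $v_y$ are sums of jumps damped at the same rate $\gamma$, so eventually $|w_x|\le h+2\sqrt h\,v_y$. A flight over $k$ spacings rises by at most $(k+1)h$ and lasts at least $2k/3$. As $v_y$ decreases in flight, it ends with $v_y\le3h$. The next collision thus has $|\eta|\le5$ and $\xi\le1$, and it lies in $M$. This proves (v).

The directions covered by these results do not become rare in a dilute lattice. Fix $\gamma$, $B$ and $|f|$, and let $A=\sqrt3R^2/2$ be the cell area. Every primitive vector with $|b|\le A/(d_0+2)$ gives a window $0<|\sin\theta|<h_0/|b|$. The windows are disjoint, since the angle between $b$ and $b'$ is at least $A/(|b||b'|)\ge2/\min(|b|,|b'|)$. Primitive vectors have density $6/(\pi^2A)$. So, as $R\to\infty$, the windows fill a fraction of all directions that tends to
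\begin{equation}
\frac{12\,h_0}{\pi^2(d_0+2)}>0 .
\end{equation}
The threshold proposed in \cite{cs} for $B=0$ and $R\gg1$ is $\gamma_c\sim\sqrt{|f|}/R$, so $\gamma/\gamma_c\to\infty$ in this limit. Nevertheless, by (v), almost every trajectory is chaotic for a finite fraction of directions. Thus $\gamma\gg\gamma_c$ does not imply a simple attractor. At weak friction the channel attractor still exists, with $v_f\approx|f|\cos\alpha/\gamma$ in place of the $\gamma^{1/3}$ law and with a dimension near $2$ instead of $4$.

Our proof does not cover boards without corridors, and it does not establish the $\gamma^{1/3}$ law. We have not computed $h_0$, and at weak friction the channel attractor may coexist with the turbulent flow of \cite{cs}. Equation (\ref{vf}) suggests a test in antidot superlattices \cite{weiss} at strong electric field. At fixed force, as $B$ is swept through the value $B_0$ at which the laminar drift is parallel to a corridor, the Hall angle should stay constant and the drift speed should fall below its maximum as $|B-B_0|^{3/2}$. The case $B=0$ models inertial particles carried by a uniform viscous stream through an array of posts, where the same power of the tilt angle should appear.

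\end{document}
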